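\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathscr{G}}

\title[Ordered maxima and stable subordinators]{The ordering of many Brownian maxima and the non-crossing exponents of stable subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The running maxima of $n$ independent Brownian motions keep their initial order up to time $t$ with probability of order $t^{-\nu_n}$. We determine the behaviour of $\nu_n$ for large $n$: the difference $n/2-\nu_n$ increases to a finite limit, from which it differs by $(n!)^{-5/2+o(1)}$. This is the case $\alpha=1/2$ of a theorem on $n$ independent $\alpha$-stable subordinators, where the error is $(n!)^{-2-\alpha+o(1)}$. For the exponent $\sigma_n$ attached to the running maxima of $n$ i.i.d.\ sequences, we prove that $n-\sigma_n$ converges. The identity $\sigma_n=2\nu_n$, which is exact for $n=2$ and nearly so in simulations, is shown to hold for only finitely many $n$.
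\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The probability that $n$ independent Brownian motions keep their initial order up to time $t$ decays like $t^{-n(n-1)/4}$. This comes from the determinant formula of Karlin and McGregor \cite{KM} (see \cite{Gr}). It was extended to random walks with enough moments by Eichelsbacher and K\"onig \cite{EK} and by Denisov and Wachtel \cite{DW10}. With heavy tails the picture changes, since a walker can protect its rank by one large jump. Denisov and Wachtel made this precise in \cite{DW12} for tails of index between $n-2$ and $n-1$, with $n\geq4$. For indices below $2$ they predicted that $n-2$ walkers jump away while the other two avoid each other, which would give the exponent $n-3/2$.

A related problem was raised by Ben-Naim and Krapivsky \cite{BK}, who asked that the running maxima of the Brownian motions stay ordered, rather than their positions. They found the exponent $1/4$ for two particles and estimated the next few exponents by simulation. Randon-Furling \cite{RF} explained the value $1/4$ by passing to first passage times, which are stable subordinators. To our knowledge, the behaviour of the exponents for many particles has remained open, both for Brownian maxima and for stable processes. We shall determine it for Brownian maxima and for all stable subordinators.

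We first describe the three models that appear in the results.

\subsection{Ordered stable subordinators}
Fix $\alpha\in(0,1)$ and put $\beta=1/\alpha$. Let $X^1,\ldots,X^n$ be independent driftless subordinators with L\'evy measure
\[
\Pi(dx)=\alpha x^{-1-\alpha}\,dx,\qquad x>0.
\]
Jumps larger than $b^\beta$ occur at rate $1/b$, so that the time $b$ and the level $b^\beta$ are on the same scale. We write $\p_x$ for the law of one or several such processes started from $x$.

\subsection{Ordered Brownian maxima}
Let $B^1,\ldots,B^n$ be independent Brownian motions started from $y_1>\cdots>y_n$, and let $\overline B{}^j_t=\max_{s\leq t}B^j_s$. The first passage times of $B^j$ form a stable subordinator of index $1/2$, and the highest maximum corresponds to the lowest subordinator.

\subsection{Ordered records}
Let $U^j_i$, $i,j\geq1$, be i.i.d.\ random variables with a continuous law, and set
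\[
s_n(N)=\p\Big(\max_{i\leq k}U^1_i<\cdots<\max_{i\leq k}U^n_i\text{ for all }k\leq N\Big),
\qquad
\sigma_n=\limsup_{N\to\infty}\frac{-\log s_n(N)}{\log N}.
\]
Our proofs apply equally to the lower limit. This model was studied by Ben-Naim, Krapivsky and Lemons \cite{BKL}. They obtained $\sigma_2=1/2$, identified $\sigma_3\approx1.302931$ as a root of a transcendental equation, and showed that $\sigma_n\sim n$. See also the survey \cite[Section 7.3]{GMS}.

\subsection{The results}
We begin with the existence of the exponents. The symbol $\asymp$ means that the ratio is bounded above and below for $t\geq1$, by positive constants which may depend on $n$, $\alpha$ and the starting points.

\begin{pro}\label{existence}
There is a number $\theta_n=\theta_n(\alpha)$ such that, for all $x_1<\cdots<x_n$,
\[
\p_x\big(X^1_s<\cdots<X^n_s\text{ for all }s\leq t\big)\asymp t^{-\theta_n}.
\]
Moreover, with $\nu_n=\theta_n(1/2)/2$,
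\[
\p\big(\overline B{}^1_s>\cdots>\overline B{}^n_s\text{ for all }s\leq t\big)\asymp t^{-\nu_n}.
\]
\end{pro}

Since $X^2-X^1$ is a symmetric stable process, $\theta_2=1/2$ for every $\alpha$; see \cite[Chapter VIII]{Be}. Our main result concerns $c_n=n-\theta_n$. From now on, $C$ denotes a constant that depends only on $\alpha$ and may change from line to line.

\begin{teo}\label{main}
The sequence $c_n$ increases strictly to a finite limit $c_\infty(\alpha)>3/2$. For all $n\geq3$,
\[
\frac{C^{-n}}{(n!)^{2+\alpha}}\leq c_{n+1}-c_n\leq c_\infty-c_n\leq\frac{(\log n)^{Cn}}{(n!)^{2+\alpha}}.
\]
\end{teo}

\begin{cor}\label{brownian}
As $n\to\infty$,
\[
\nu_n=\frac{n-c_\infty(1/2)}{2}+\exp\Big(-\frac52\,n\log n+O(n\log\log n)\Big).
\]
\end{cor}

In particular $\theta_n<n-3/2$ for every $n\geq3$. Checking the order only at integer times increases the survival probability, so the exponent predicted in \cite[Section 1.5]{DW12} is not the correct one for walks with positive stable steps.

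The reason is that a path which has jumped away can be caught up by the others and then jump away again. For the highest path to do so, all $n$ paths must gather and leave one after the other. The order of their positions costs $1/n!$, and so does the order of their departure times. A further factor $n^{-\alpha n}$ appears because gaps of size $1/n$ only last for a time $n^{-\alpha}$.

For records we obtain the following.

\begin{teo}\label{records}
The sequence $d_n=n-\sigma_n$ satisfies $d_n\leq6$ and
\[
d_{n+1}-d_n\geq C^{-n}(n!)^{-2}\qquad(n\geq1),
\]
with an absolute constant $C$. In particular, $n-\sigma_n$ converges to a finite limit.
\end{teo}

One has $\sigma_2=2\nu_2$, and $\sigma_3$ is very close to twice the simulated value $\nu_3\approx0.65$ (compare \cite{BK,BKL,GMS}). One might therefore expect that the distribution-free behaviour of two paths persists for more. It does not.

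\begin{cor}\label{different}
The equality $\sigma_n=2\nu_n$ holds for only finitely many $n$. For $\alpha\neq\alpha'$, the same is true of $\theta_n(\alpha)=\theta_n(\alpha')$.
\end{cor}

We do not compute the limits, and for records we only bound the speed of convergence from one side.

The proof of Theorem \ref{main} rests on a weight, defined on killed paths, which is exactly supermultiplicative and in which $n$ enters only as the length of a sum. Estimating survival probabilities up to constants through sub- and supermultiplicativity is familiar from Lawler's work on intersection exponents \cite{La}. Here we need constants that grow at most exponentially in $n$.

Section \ref{secexist} contains these estimates and the proof of Proposition \ref{existence}. Theorem \ref{main} is proved in Section \ref{seccost}, and Corollary \ref{brownian} follows from it at once. Section \ref{secrecords} contains the proofs of Theorem \ref{records} and Corollary \ref{different}.

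\section{The existence of the exponents}\label{secexist}

In this section we construct $c_n$ as a growth exponent, compare the corresponding weight with a probability, and deduce Proposition \ref{existence}.

We shall use the following classical facts on a stable subordinator started from $0$ (see \cite[Chapters III and VIII]{Be} and \cite[Section 14]{Sa}).
\begin{itemize}
\item The variable $X_t$ has a density $f_t(x)\leq Ct(t^\beta+x)^{-1-\alpha}$, which is positive for $x>0$.
\item The process passes above a given level $\ell>0$ by a jump, and almost surely never takes the value $\ell$.
\item The passage time has the law of $\ell^\alpha X_1^{-\alpha}$, so its density is at most $C\ell^{-\alpha}$.
\item The distance from $\ell$ to the position just before passage has the law of $\ell V$, where $V$ is Beta$(1-\alpha,\alpha)$.
\end{itemize}
Also $\p_0(X_t\leq b^\beta)\leq e^{-t/b}$, since on this event no jump exceeds $b^\beta$.

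\subsection{An analysis through killed paths}
A \emph{strand} is a nondecreasing right-continuous function $\omega:[0,\infty)\to[0,\infty]$ which is finite exactly on a bounded interval $[0,\zeta)$. We call $\zeta$ its lifetime, and denote by $\partial$ the strand with lifetime $0$. Strands $\omega_1,\ldots,\omega_n$ are \emph{ordered} if $\omega_1\leq\cdots\leq\omega_n$ pointwise. Their lifetimes are then nonincreasing.

Let $k_tX$ be the path $X$ sent to $\infty$ at time $t$. For $x\geq0$ and $0<a\leq b$, define measures on strands by
\[
m^x_b(F)=\int_0^\infty\E_x\big[F(k_tX);X_t\leq b^\beta\big]\,dt,\qquad
m_{a,b}=\int_{(a^\beta,\infty)}m^x_b\,\Pi(dx),
\]
and put $Q_{a,b}=\delta_\partial+m_{a,b}$. (Disintegrating $m^x_b$ along the final position gives the subordinators conditioned to die at a point of Chaumont \cite{Ch}.) For $T\geq1$, set
\[
I_k(T)=m_{1,T}^{\otimes k}(\text{ordered}),\qquad
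W_n(T)=Q_{1,T}^{\otimes n}(\text{ordered})=\sum_{k=0}^nI_k(T),
\]
where $I_0=1$. The last equality holds because every strand above $\partial$ is $\partial$. These functions are nondecreasing in $T$, and $1\leq W_n(T)\leq(1+T)^n$. By scaling, replacing $(1,T)$ with $(a,aT)$ does not change their values.

Put $z_b(\omega)=(b^\beta-\omega(\zeta-))^\alpha$ and $z_b(\partial)=b$, so that $z_b\leq b$. By the compensation formula, for $x<b^\beta$,
\begin{equation}\label{killed}
\text{the law under $\p_x$ of $X$ killed on passing above $b^\beta$ is }z_b^{-1}\cdot m^x_b.
\end{equation}

The concatenation $\omega*\omega'$ follows $\omega$ during its lifetime and then follows $\omega'$. We use the same symbol for the image of a product measure under concatenation.

\begin{lem}\label{concat}
Let $0<a\leq b\leq b'$.
\begin{enumerate}
\item We have $m^x_b*Q_{b,b'}\leq m^x_{b'}$ for $x<b^\beta$, and $Q_{a,b}*Q_{b,b'}\leq Q_{a,b'}$.
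\item Let $(\omega_j)$ and $(\omega'_j)$ be ordered families. If the finite values of the first are at most $b^\beta$ and the values of the second exceed $b^\beta$, then $(\omega_j*\omega'_j)$ is ordered.
\end{enumerate}
\end{lem}

\begin{proof}
The restriction of $m^x_{b'}$ to strands whose finite values are at most $b^\beta$ is $m^x_b$. By the compensation formula, its restriction to the other strands integrates $F$ to
\[
\int m^x_b(d\omega)\int_{y>b^\beta}\Pi\big(dy-\omega(\zeta-)\big)\int m^y_{b'}(d\omega')\,F(\omega*\omega').
\]
The density of $\Pi$ is decreasing, so $\Pi(dy-z)\geq\Pi(dy)$ on $y>z$. This gives the first inequality. The second follows by integrating over $x\in(a^\beta,b^\beta)$ and adding $Q_{b,b'}$.

For (2), let $\zeta_j\geq\zeta_{j+1}$ be the lifetimes of $\omega_j$ and $\omega_{j+1}$. Before $\zeta_{j+1}$ there is nothing to prove. On $[\zeta_{j+1},\zeta_j)$ the level $b^\beta$ separates the two concatenations. For $t\geq\zeta_j$,
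\[
\omega'_j(t-\zeta_j)\leq\omega'_{j+1}(t-\zeta_j)\leq\omega'_{j+1}(t-\zeta_{j+1}).\qedhere
\]
\end{proof}

Lemma \ref{concat} gives $W_n(ST)\geq W_n(S)W_n(T)$. By Fekete's lemma we may \emph{define}
\begin{equation}\label{defc}
c_n=\lim_{T\to\infty}\frac{\log W_n(T)}{\log T}=\sup_{T>1}\frac{\log W_n(T)}{\log T},\qquad\theta_n=n-c_n.
\end{equation}
Both numbers lie in $[0,n]$, and $c_n$ is nondecreasing in $n$. We check in Subsection \ref{start} that $\theta_n$ is the exponent of Proposition \ref{existence}.

\subsection{A comparison with probabilities}
The restriction $\rho$ of $\Pi$ to $(1,\infty)$ is a probability measure. Here and in Section \ref{seccost}, $\p$ is the law of independent subordinators $X^1,\ldots,X^n$, each started from $\rho$. Let
\[
O(t,b)=\big\{X^1_s\wedge b^\beta\leq\cdots\leq X^n_s\wedge b^\beta\text{ for all }s\leq t\big\},
\]
and let $\G(t,b)$ be generated by the variables $X^j_s\wedge b^\beta$ for $s\leq t$ and $j\leq n$. We abbreviate $O(T)=O(T,T)$, $\G(T)=\G(T,T)$ and $g_n(T)=\p(O(T))$. The aim of this subsection is the following estimate.

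\begin{pro}\label{compare}
For all $n\geq1$ and $T\geq1$,
\[
C^{-n}T^{c_n}\leq W_n(T)\leq T^ng_n(T)\leq C^nT^{c_n}.
\]
\end{pro}

For $b\geq1$, let $Z_j(b)$ be the value of $z_b$ at the path $X^j$ killed on passing above $b^\beta$. By \eqref{killed}, and since $\rho(b^\beta,\infty)=1/b$, the law of this killed path is $z_b^{-1}\cdot Q_{1,b}$. Up to a null set, $O(\infty,b)$ is the event that the killed paths are ordered. Hence
\begin{equation}\label{weight}
W_n(b)=\E\Big[\prod_{j\leq n}Z_j(b);\,O(\infty,b)\Big]\leq b^ng_n(b).
\end{equation}

We next describe the conditioning on $\G(t,b)$, for $b\geq1$. The paths remain independent. Each of them evolves, from a known time $r\leq t$ on, as a subordinator started from a point $Y$. There are two cases.
\begin{itemize}
\item The path is still below $b^\beta$ at time $t$. Then $r=t$ and $Y$ is known.
\item It has passed above $b^\beta$ at time $r$ from a known position $z<b^\beta$, with $z=0$ if $r=0$. Then $Y$ has law $(b^\beta-z)^\alpha\,\Pi(dy-z)$ on $(b^\beta,\infty)$.
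\end{itemize}
In both cases, conditionally,
\begin{equation}\label{overshoot}
\p(Y>y)\leq by^{-\alpha},\qquad
\p(Y\in dy)\leq Cby^{-1-\alpha}\,dy\quad\text{on }y\geq\tfrac32b^\beta.
\end{equation}
Let $b'\geq2b$ and $\gamma\in(0,\alpha]$. Splitting at $Y=\frac34b'^\beta$, which is at least $\frac32b^\beta$, we deduce that
\begin{equation}\label{negmoment}
\E\big[(b'^\beta-Y)^{-\gamma};\,Y\leq b'^\beta\big]\leq Cb'^{-\beta\gamma}.
\end{equation}

\begin{lem}\label{restart}
Let $S\geq1$ and $\tilde X^j_t=1+S^{-\beta}X^j_{(2+t)S}$. The conditional law of $\tilde X$ given $\G(S)$ is at most $C^n\,\p$. For $T\geq3S$, the event $O(T)$ implies both $O(S)$ and $\tilde X\in O(T/3S)$.
\end{lem}

\begin{proof}
The conditional density of $X^j_{2S}$ is $x\mapsto\E f_u(x-Y)$, where $u=2S-r\in[S,2S]$. It is at most $CS^{-\beta}$ everywhere. For $x>3S^\beta$ it is at most $CSx^{-1-\alpha}$: use the bound on $f_u$ when $Y\leq x/2$, and \eqref{overshoot} when $Y>x/2$. Thus the conditional law of $\tilde X^j_0$ is at most $C\rho$, and the Markov property and scaling give the first claim. The second holds because all the paths undergo the same increasing affine map.
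\end{proof}

\begin{lem}\label{gain}
If $1\leq b\leq T/2$, then
\[
\p\big(O(T)\mid\G(T/2,b)\big)\leq C^n(b/T+1/n)^n.
\]
\end{lem}

\begin{proof}
Put $\xi_j=X^j_T/T^\beta$ if $X^j_T\leq T^\beta$. Otherwise put $\xi_j=2-s/T$, where $s$ is the passage time of $X^j$ above $T^\beta$. On $O(T)$ we have $\xi_1\leq\cdots\leq\xi_n$ almost surely.

Condition on $\G(T/2,b)$. With probability at most $b/T$ we have $Y>T^\beta$, and then $\xi_j$ takes the known value $2-r/T$. On $\{Y\leq T^\beta\}$, the position at time $T$ has density at most $CT^{-\beta}$, because $T-r\geq T/2$. On the same event, the passage time has density at most $C/T$, by \eqref{negmoment} with $\gamma=\alpha$. So the conditional law of $\xi_j$ is at most an atom of mass $b/T$ plus $C$ times Lebesgue measure on $[0,2]$.

Expand the product of these $n$ measures, and keep only the order of the coordinates which use Lebesgue measure. This gives the bound
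\[
\sum_{k=0}^n\binom nk\Big(\frac bT\Big)^{n-k}\frac{(2C)^k}{k!}.
\]
The lemma follows from $1/k!\leq e^nn^{-k}$.
\end{proof}

Taking $b=1$, for which the $\sigma$-field is trivial, we obtain
\begin{equation}\label{initial}
T^ng_n(T)\leq C^n(1+T/n)^n\qquad(T\geq1).
\end{equation}
The next lemma is the converse of \eqref{weight}, in a form that will be needed again in Section \ref{seccost}.

\begin{lem}\label{recursion}
There is a constant $\lambda\geq4$, depending only on $\alpha$, with the following property. Let $0\leq m\leq n$ and $R\geq1$. Let $E=\{X^m_0\leq R^\beta\}$ if $m\geq1$, and let $E$ be the sure event if $m=0$. Put $K=2\lambda n$ and $D(T)=T^n\,\p(E\cap O(T))$. Then
\[
D(T)\leq C^n\sum_{k=m}^nI_k(T)+e^{-n}D(T/K)\qquad(T\geq KR).
\]
\end{lem}

\begin{proof}
Put $b=T/(\lambda n)$, so that $b/2=T/K\geq R$. Until $\lambda$ is chosen, the constants do not depend on it. By Lemma \ref{gain},
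\begin{equation}\label{firststep}
D(T)\leq(C\lambda)^n\,b^n\,\p\big(E\cap O(T/2,b)\big).
\end{equation}
Consider the event
\[
\Gamma=\Big\{X^1_{T/2}>b^\beta,\ \prod_jZ_j(b)\geq e^{-\lambda n}b^n\Big\}.
\]
On $\Gamma\cap O(T/2,b)$ all the paths have reached the level $b^\beta$ by time $T/2$, so $O(\infty,b)$ holds. On $E$, the first $m$ killed paths then differ from $\partial$. As in \eqref{weight},
\[
b^n\,\p\big(E\cap O(T/2,b)\cap\Gamma\big)\leq e^{\lambda n}\sum_{k=m}^nI_k(b)\leq e^{\lambda n}\sum_{k=m}^nI_k(T).
\]

To treat $\Gamma^c$, condition on $\G(b/2)$. The probability that $X^1_{T/2}\leq b^\beta$ is at most $e^{-(T-b)/2b}\leq e^{-\lambda n/4}$. We claim also that
\[
\E\big[(b/Z_j(b))^{1-\alpha}\mid\G(b/2)\big]\leq C.
\]
If $Y>b^\beta$, then $Z_j(b)\geq b/2$. Otherwise $Z_j(b)$ is distributed as $((b^\beta-Y)V)^\alpha$ with $V$ independent of $Y$. The claim then follows from \eqref{negmoment} with $\gamma=\alpha(1-\alpha)$, since $\E V^{-\gamma}<\infty$ for $\gamma<1-\alpha$.

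By conditional independence and Markov's inequality,
\[
\p\big(\Gamma^c\mid\G(b/2)\big)\leq e^{-\lambda n/4}+C^ne^{-(1-\alpha)\lambda n}.
\]
The event $E\cap O(b/2)$ belongs to $\G(b/2)$ and contains $E\cap O(T/2,b)$. So the contribution of $\Gamma^c$ to the right side of \eqref{firststep} is at most
\[
(C\lambda)^ne^{-(1-\alpha)\lambda n/4}D(b/2).
\]
Choose $\lambda$ so large that the coefficient is at most $e^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
Iterate Lemma \ref{recursion}, with $m=0$ and $R=1$, until the argument lies in $[1,K)$. There $D\leq C^n$ by \eqref{initial}. Since $W_n$ is nondecreasing and at least $1$, we get
\begin{equation}\label{converse}
T^ng_n(T)\leq C^nW_n(T).
\end{equation}
With \eqref{defc} and \eqref{weight}, this gives the last two inequalities of the proposition. It also shows that $\log g_n(T)/\log T\to-\theta_n$.

By Lemma \ref{restart}, $g_n(3ST)\leq C^ng_n(S)g_n(T)$ for $S,T\geq1$. Thus $h(T)=C^ng_n(T/3)$ is submultiplicative on $[3,\infty)$. Letting $k\to\infty$ in $h(T^k)\leq h(T)^k$ gives $h(T)\geq T^{-\theta_n}$. Hence $g_n(T)\geq C^{-n}T^{-\theta_n}$ for $T\geq1$, and \eqref{converse} gives the first inequality.
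\end{proof}

\subsection{Deterministic starting points and Brownian maxima}\label{start}

\begin{proof}[Proof of Proposition \ref{existence}]
Weak order from starting points with slightly smaller gaps implies strict order from the given ones. So it suffices to treat weak inequalities, for all strictly ordered starting points.

For the subordinators, translation and scaling allow us to assume that $0\leq x_1<\cdots<x_n<1$. The law of $1+X^j_1$ is at most a constant times $\rho$. The Markov property then bounds our probability by a constant times $g_n(t-1)$, and Proposition \ref{compare} gives the upper bound.

For the lower bound, let $w(x)$ be the measure of the ordered families under $\bigotimes_jm^{x_j}_1$. Let $w'$ be the measure under $m_{1,2}^{\otimes n}$ of the ordered families whose lifetimes all exceed $1$. Both are positive, because a stable subordinator has a positive probability of moving arbitrarily little during a given time. By \eqref{killed} and Lemma \ref{concat},
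\begin{equation}\label{levelbound}
\p_x\big(O(\infty,T)\big)\geq T^{-n}w(x)W_n(T).
\end{equation}
Now append strands from $m_{T,2T}$ with lifetimes larger than $T$. In the same way, the probability that the paths are ordered on $[0,T]$ is at least $(2T)^{-n}w(x)W_n(T)w'$. Proposition \ref{compare} gives the lower bound.

For the Brownian motions, put $H^j(\ell)=\inf\{s:\overline B{}^j_s>\ell\}$. This vanishes for $\ell\leq y_j$. Afterwards it is, up to a linear time change, our subordinator with $\alpha=1/2$. The maxima are weakly ordered on $[0,t]$ exactly when
\[
H^1(\ell)\wedge t\leq\cdots\leq H^n(\ell)\wedge t\quad\text{for all }\ell.
\]
The law of $1+H^j(y_1+1)$ is at most a constant times $\rho$. So this event has probability at most a constant times $g_n(\sqrt t)$.

Conversely, with positive probability we have $H^j(y_{j-1})>(j-1)/n$ and $H^j(y_1)<j/n$ for all $j\geq2$. The $H^j$ are then ordered up to $\ell=y_1$, where their values are distinct and lie in $[0,1)$. We conclude with the Markov property and \eqref{levelbound} for $T=\sqrt t$.
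\end{proof}

\section{The cost of one more path}\label{seccost}

In this section we prove Theorem \ref{main}. We first estimate $I_k$, which is where the factorials appear. We then show that $c_{n+1}-c_n$ is essentially of the size of $I_{n+1}(2)$.

\subsection{The weight of $k$ ordered strands}

\begin{lem}\label{factorial}
For $k\geq1$ and $T\geq e$,
\[
I_k(2)\geq\frac{C^{-k}}{(k!)^{2+\alpha}},\qquad
I_k(T)\leq e^{C\log^3T}\,\frac{(8\log T)^k}{(k!)^{2+\alpha}}.
\]
\end{lem}

\begin{proof}
For the lower bound, start the $j$th strand in $(1+\frac{j-1}k,1+\frac{2j-1}{2k})$. This interval has $\Pi$-measure at least $1/(Ck)$. Ask that each path increase by less than $1/(2k)$ during a time $k^{-\alpha}$, which has probability $\p_0(X_1<1/2)$. Finally take lifetimes $k^{-\alpha}>\zeta_1>\cdots>\zeta_k$, a set of measure $k^{-\alpha k}/k!$. The strands are then ordered and their finite values are at most $2$. The bound follows from $k^k\leq e^kk!$.

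For the upper bound, let $\Delta_k=\{1\leq x_1\leq\cdots\leq x_k\leq T^\beta\}$, and let $\tau$ be the exit time of $(X^1,\ldots,X^k)$ from $\Delta_k$. Let $F_k(x)$ be the measure of the ordered families under $\bigotimes_jm^{x_j}_T$. Decomposing at the lifetime of the highest strand gives $F_0=1$ and
\begin{equation}\label{Frec}
F_k(x)=\E_x\int_0^\tau F_{k-1}(X^1_t,\ldots,X^{k-1}_t)\,dt.
\end{equation}
For an integer $J\geq1$ to be chosen, define $\Psi_0=1$ and
\[
\Psi_k(x)=\frac{8^k}{(k!)^{1+\alpha}}\prod_{j\leq k}\phi_j(x_j),\qquad
\phi_j(y)=\begin{cases}T&\text{if }j\leq J,\\ y^\alpha&\text{if }j>J.\end{cases}
\]
We shall prove that $F_k\leq\Psi_k$.

Write $x_{k+1}=T^\beta$ and $\ell_j=x_{j+1}-x_j$. Jumps out of $\Delta_k$ occur at rate $\Lambda=\sum_{j\leq k}\ell_j^{-\alpha}$. By Jensen's inequality,
\begin{equation}\label{jensen}
x_{r+1}^{-\alpha}\leq\Lambda\,r^{-1-\alpha}\qquad(1\leq r\leq k).
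\end{equation}
Jumps inside $\Delta_k$ increase $\Psi_k$ at rate $\Psi_k\sum_{J<j\leq k}v_j$, where
\[
v_j=\int_0^{\ell_j}\big((1+u/x_j)^\alpha-1\big)\,\Pi(du).
\]
Put $\eta=(1-\alpha)/4$ and use $(1+y)^\alpha-1\leq\min(\alpha y,y^\alpha)$.
\begin{itemize}
\item If $\ell_j\leq\eta x_j$, then $v_j\leq\ell_j^{-\alpha}/4$.
\item In all cases $v_j\leq Cx_j^{-\alpha}\log T$. For $j>J$ this is at most $C\Lambda J^{-1}\log T$, by \eqref{jensen}.
\end{itemize}
At most $C\log T$ indices satisfy $\ell_j>\eta x_j$, since each of them makes $x_{j+1}/x_j$ exceed $1+\eta$. Choosing $J=\lceil C\log^2T\rceil$ with $C$ large, we obtain $\sum_{j>J}v_j\leq\Lambda/2$.

The compensation formula now gives
\[
0\leq\E_x\big[\Psi_k(X_t);t<\tau\big]\leq\Psi_k(x)-\frac12\,\E_x\int_0^{t\wedge\tau}(\Lambda\Psi_k)(X_s)\,ds.
\]
Apply \eqref{jensen} with $r=k$ if $k\leq J$, and with $r=k-1$ if $k>J$. In both cases $1/\phi_k(x_k)\leq4\Lambda k^{-1-\alpha}$, that is, $\Psi_{k-1}\leq\Lambda\Psi_k/2$. By \eqref{Frec} and induction, $F_k\leq\Psi_k$.

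Finally $\prod_j\phi_j(x_j)\leq T^J\prod_jx_j^\alpha$ on $\Delta_k$, and $\int_1^{T^\beta}y^\alpha\,\Pi(dy)=\log T$. Integrating $\Psi_k$ over $\Delta_k$ against $\Pi^{\otimes k}$ gives
\[
I_k(T)\leq\frac{8^kT^J}{(k!)^{1+\alpha}}\cdot\frac{(\log T)^k}{k!}.\qedhere
\]
\end{proof}

\subsection{The lower bound}
Call $(2^{(i-1)\beta},2^{i\beta}]$ the $i$th window, and let $A\subset\{1,\ldots,\ell\}$. We build $n+1$ ordered strands by concatenation. In each window of $A$ we use $n+1$ ordered strands different from $\partial$, with weight $I_{n+1}(2)$. In each maximal run of $r$ other windows we take $\partial$ for the highest strand and any ordered family for the others. This has weight $W_n(2^r)\geq C^{-n}2^{rc_n}$, by Proposition \ref{compare}.

There are at most $|A|+1$ runs. The highest strand visits exactly the windows of $A$, so different sets $A$ give disjoint sets of families. By Lemma \ref{concat}, summing over $A$,
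\[
W_{n+1}(2^\ell)\geq C^{-n}\big(2^{c_n}+C^{-n}I_{n+1}(2)\big)^\ell.
\]
Therefore $2^{c_{n+1}}\geq2^{c_n}+C^{-n}I_{n+1}(2)$. Since $c_n\leq n$, Lemma \ref{factorial} gives
\begin{equation}\label{lower}
c_{n+1}-c_n\geq C^{-n}(n!)^{-2-\alpha}\qquad(n\geq1).
\end{equation}

\subsection{The upper bound}
We now fix a large $n$ and bound $c_n-c_{n-1}$. For an event $E$, put
\[
\p^*(E)=\limsup_{T\to\infty}T^{\theta_n}\,\p\big(E\cap O(T)\big).
\]
This set function is monotone and finitely subadditive. By Proposition \ref{compare}, its value on the sure event lies between $C^{-n}$ and $C^n$. By Lemma \ref{restart}, for $S\geq1$, $E\in\G(S)$ and any event $F$,
\begin{align}
\p^*\big(E\cap\{\tilde X\in F\}\big)&\leq C^nS^{\theta_n}\,\p\big(E\cap O(S)\big)\,\p^*(F),\label{star1}\\
\p^*(E)&\leq C^nS^{\theta_n}\,\p\big(E\cap O(S)\big).\label{star2}
\end{align}

For $M\geq1$, introduce
\[
\tau^j_M=\inf\{t\geq0:X^j_t\leq(Mt)^\beta\},\qquad
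N^j_M(S)=\{\tau^j_M\geq S/M\}\in\G(S).
\]
On $N^j_M(S)$ the $j$th path stays high until it reaches the level $S^\beta$. Put also
\[
q(m,R)=\p^*\big(X^m_0\leq R^\beta\big).
\]

If $\tau^m_M<2$, then $X^m_0\leq(5M)^\beta$. If $2S\leq\tau^m_M<4S$, then $N^m_M(S)$ holds and $X^m_{2S}\leq(4MS)^\beta$, so that $\tilde X^m_0\leq(5M)^\beta$. Applying \eqref{star1} with $S=2^i$ gives
\begin{equation}\label{dyadic}
\p^*\big(\tau^m_M<2^{\ell+1}\big)\leq q(m,5M)\Big(1+C^n\sum_{i=0}^{\ell-1}2^{i\theta_n}\,\p\big(N^m_M(2^i)\cap O(2^i)\big)\Big).
\end{equation}

We need an estimate for a single path, and then two estimates for $q$.

\begin{lem}\label{onepath}
For $M,S\geq1$,
\begin{align*}
\p\big(N^j_M(S)\big)&\leq CS^{-1+C/M},\\
\p\big(N^j_M(S),\,X^j_0\leq S^\beta/2\big)&\leq CM^{-1}(1+\log S)\,S^{-1+C/M}.
\end{align*}
\end{lem}

\begin{proof}
Drop the index $j$, and write $p(S)=\p(N_M(S))$ and $\kappa=\tau_M\wedge(S/M)$. Then $\E\kappa=M^{-1}\int_0^Sp(u)\,du$, and $X_\kappa\geq S^\beta$ on $N_M(S)$.

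Let $\phi(x)=\min(1,x/S^\beta)$. The generator applied to $\phi$ is at most $C/S$, and $\E\phi(X_0)\leq C/S$. By Dynkin's formula,
\[
p(S)\leq\E\phi(X_\kappa)\leq\frac CS\,\Phi(S),\qquad\text{where }\Phi(S)=1+\frac1M\int_0^Sp(u)\,du.
\]
Thus $\Phi'(S)\leq C\Phi(S)/(MS)$ for almost every $S\geq1$, and $\Phi(1)\leq2$. Hence $\Phi(S)\leq2S^{C/M}$, which gives the first bound.

For the second, use $\phi(x)=\min(1,(2x/S^\beta-1)^+)$, which vanishes for $x\leq S^\beta/2$. The probability is then at most $(C/S)\,\E\kappa$. By the first bound, $\E\kappa\leq CM^{-1}(1+\log S)S^{C/M}$.
\end{proof}

\begin{lem}\label{near}
If $1\leq m\leq n$ and $1\leq R\leq5e^{4\log^2n}$, then
\[
q(m,R)\leq(\log n)^{Cn}(m!)^{-2-\alpha}.
\]
\end{lem}

\begin{proof}
Use the notation of Lemma \ref{recursion}. Let $r=\lceil\log R+3\log n\rceil$ and $T=RK^r$, so that $\log T\leq C\log^3n$. Iterating that lemma $r$ times, and using $D(R)\leq R^n$, we get
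\[
D(T)\leq C^n\sum_{k=m}^nI_k(T)+n^{-3n}.
\]
By Lemma \ref{factorial}, the right side is at most $(\log n)^{Cn}(m!)^{-2-\alpha}$. By \eqref{star2} and $\theta_n\leq n$, we have $q(m,R)\leq C^nD(T)$.
\end{proof}

For the highest path we need a much larger $R$. The idea is that either a large number of paths stay high, which is unlikely, or nearly all of them come low and Lemma \ref{near} applies.

\begin{lem}\label{far}
For $n$ large, $q(n,5n^{3n})\leq(\log n)^{Cn}(n!)^{-2-\alpha}$.
\end{lem}

\begin{proof}
Put
\[
R=5n^{3n},\qquad S=2R,\qquad M=e^{4\log^2n},\qquad m=n-\lceil n/\log n\rceil.
\]
Consider first the event $E=\{X^n_0\leq R^\beta\}\cap N^m_M(S)$, which belongs to $\G(S)$. On $E\cap O(S)$, each of the paths $j=m,\ldots,n$ satisfies $N^j_M(S)$ and starts below $S^\beta/2$. The first $m-1$ paths are independent of these. By \eqref{star2}, Proposition \ref{compare} and Lemma \ref{onepath},
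\[
\p^*(E)\leq C^nS^{\theta_n-\theta_{m-1}-(n-m+1)}\Big(\frac{C(1+\log S)S^{C/M}}M\Big)^{n-m+1}.
\]
The first exponent of $S$ equals $c_{m-1}-c_n\leq0$. For large $n$, the expression in parentheses is at most $e^{-3\log^2n}$. Hence $\p^*(E)\leq C^nn^{-3n}$.

Outside $N^m_M(S)$ we have $\tau^m_M<2^{\ell+1}$ for some integer $\ell\leq Cn\log n$. Each term of the sum in \eqref{dyadic} is at most $2^{i\theta_n}g_n(2^i)\leq C^n$. By Lemma \ref{near},
\[
\p^*\big(N^m_M(S)^c\big)\leq C^nq(m,5M)\leq(\log n)^{Cn}(m!)^{-2-\alpha}.
\]
Since $n!/m!\leq n^{n-m}\leq C^n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be large, and put $\delta=c_n-c_{n-1}$ and $M=n^{3n}$. The highest path is independent of the others, and $\theta_n-\theta_{n-1}-1=-\delta$. So Proposition \ref{compare} and Lemma \ref{onepath} give a constant $C_0$ such that
\[
S^{\theta_n}\,\p\big(N^n_M(S)\cap O(S)\big)\leq C^nS^{-\delta+C_0/M}\qquad(S\geq1).
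\]
Suppose that $\delta>2C_0/M$. The right side is then at most $C^nS^{-\delta/2}$. By \eqref{star2},
\[
\p^*\big(\tau^n_M\geq2^{\ell+1}\big)\leq\p^*\big(N^n_M(2^\ell)\big)\to0\qquad(\ell\to\infty).
\]
The sure event has $\p^*$-value at least $C^{-n}$. Letting $\ell\to\infty$ in \eqref{dyadic} with $m=n$, and using $\delta\leq n$, we obtain
\[
C^{-n}\leq q(n,5M)\Big(1+C^n\sum_{i\geq0}2^{-i\delta/2}\Big)\leq\frac{C^nq(n,5M)}\delta.
\]
By Lemma \ref{far},
\[
c_n-c_{n-1}\leq(\log n)^{Cn}(n!)^{-2-\alpha}.
\]
This also holds when $\delta\leq2C_0/M$, because $2+\alpha<3$.

The ratio of consecutive terms on the right tends to $0$. Summing, we see that $c_\infty$ is finite and that $c_\infty-c_n$ satisfies the stated upper bound for large $n$. Increasing $C$ covers all $n\geq3$. The lower bound and strict monotonicity follow from \eqref{lower}, and $c_\infty>c_2=3/2$.
\end{proof}

\section{Ordered records}\label{secrecords}

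In this section we prove Theorem \ref{records} and Corollary \ref{different}. The passage times of an i.i.d.\ sequence have independent increments, which allows shorter arguments.

\subsection{A Poisson representation}
The probability $s_n(N)$ does not depend on the continuous law of the $U^j_i$, so we take them standard exponential. Let $L^j(u)=\min\{i:U^j_i>u\}$. The record values form a Poisson process of unit rate. Given these values, the waiting times between records are independent, and the one following the value $v$ is geometric with parameter $e^{-v}$ (Shorrock \cite{Sh}). Hence
\[
L^j(u)=1+\sum_{(v,k)\in\Xi^j,\ v\leq u}k,
\]
where the $\Xi^j$ are independent Poisson processes on $(0,\infty)\times\{1,2,\ldots\}$ with intensity $e^{-v}(1-e^{-v})^{k-1}\,dv$.

The event defining $s_n(N)$ is, almost surely, the event that $L^j(u)\wedge(N+1)$ is nonincreasing in $j$ for every $u$. Put
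\[
A_n(u)=\{L^1\geq\cdots\geq L^n\text{ on }[0,u]\},\qquad p_n(u)=\p(A_n(u)).
\]
Then $p_n$ is nonincreasing, and $p_n(u)\geq e^{-nu}$ since $A_n(u)$ holds when there are no points below $u$.

For $u=\log N-2\log\log N$ we have $\p(L^j(u)>N)\leq e^{-\log^2N}$. Therefore
\[
s_n(N)\leq p_n(u)+ne^{-\log^2N}.
\]
Conversely, let $u=\log N$. Ask that $A_n(u)$ hold and that each $\Xi^j$ have exactly one point $(v_j,k_j)$ with $v_j\in(u,u+1]$. Ask further that $v_1<\cdots<v_n$ and that all $k_j>N$. These further conditions are independent of $A_n(u)$, and their probability is bounded below uniformly in $N\geq2$. So $s_n(N)$ is at least a constant times $p_n(\log N)$. It follows that
\begin{equation}\label{sigma}
\sigma_n=\limsup_{u\to\infty}\frac{-\log p_n(u)}u,
\end{equation}
and by monotonicity $u$ may be restricted to the integers.

\subsection{An insertion argument for the increments}
A \emph{block} in the interval $(i,i+1]$ consists of points $(v_j,k_j)$, $j\leq n+1$, with
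\[
i<v_1<\cdots<v_{n+1}\leq i+1,\qquad k_1\geq\cdots\geq k_{n+1}.
\]
Adding the $j$th point to $\Xi^j$, for each $j$, preserves the order of the $L^j$. On $(i,i+1]$ the intensity dominates $e^{-1}$ times the product of Lebesgue measure and the geometric law of parameter $e^{-i}$. So the blocks in this interval have measure at least
\[
\kappa=e^{-n-1}\big((n+1)!\big)^{-2}.
\]

Fix an integer $\ell\geq1$ and a set $J\subset\{0,\ldots,\ell-1\}$. Let $N^j_i$ be the number of points of $\Xi^j$ in $(i,i+1]$, and put $N_i=\sum_{j\leq n}N^j_i$. Let $E_J$ be the event that $A_{n+1}(\ell)$ holds and that $N^{n+1}_i=1_{i\in J}$ for all $i<\ell$.

Let $Z$ be the number of ways of removing one block from each interval $(i,i+1]$, $i\in J$, so that the remaining points satisfy $A_n(\ell)$ and $\Xi^{n+1}$ has no point left in $(0,\ell]$. If $Z>0$, then $E_J$ holds and $Z\leq\prod_{i\in J}\prod_{j\leq n}N^j_i$. Dividing $Z$ by this product and applying the multivariate Mecke formula \cite[Theorem 4.4]{LP}, we get
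\[
\p(E_J)\geq\kappa^{|J|}e^{-\ell}\,\E\Big[\prod_{i\in J}\prod_{j\leq n}\frac1{1+N^j_i};\,A_n(\ell)\Big].
\]
The events $E_J$ are disjoint, and $1/(1+x)\geq e^{-x}$. Summing over $J$ gives
\[
p_{n+1}(\ell)\geq e^{-\ell}\,\E\Big[\prod_{i<\ell}\big(1+\kappa e^{-N_i}\big);\,A_n(\ell)\Big].
\]
The variable $\sum_{i<\ell}N_i$ is Poisson with mean $n\ell$. It exceeds $4n\ell$ with probability at most $e^{-2n\ell}\leq p_n(\ell)/2$. When it does not, at least half of the $N_i$ are at most $8n$. Hence
\[
p_{n+1}(\ell)\geq\tfrac12\,e^{-\ell}\,p_n(\ell)\,\big(1+\kappa e^{-8n}\big)^{\ell/2}.
\]
By \eqref{sigma},
\begin{equation}\label{recordlower}
d_{n+1}-d_n\geq\tfrac12\log\big(1+\kappa e^{-8n}\big)\geq C^{-n}(n!)^{-2}.
\end{equation}

\subsection{A supermartingale argument for boundedness}

\begin{proof}[Proof of Theorem \ref{records}]
In view of \eqref{recordlower}, it remains to prove that $d_n\leq6$. For $u\geq1$, put $h=e^{-u}$ and $\ell_j=h(L^j(u)-L^{j+1}(u))$ for $j<n$. Define
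\[
\psi(x)=\min\Big(x,\frac{3x+2}4\Big),\qquad
V_u=\exp\Big(nu+\sum_{j<n}\psi(\ell_j)\Big)1_{A_n(u)}.
\]
The function $\psi$ is concave and subadditive on $[0,\infty)$. Its left derivative $\psi'$ equals $1$ up to $2$, and $3/4$ afterwards.

Between jumps, each $\ell_j$ decreases at rate $\ell_j$. Each $L^j$ jumps at rate $1$, by a geometric variable $k$ of parameter $h$. The rescaled jump $x=hk$ is stochastically smaller than $h+\mathbf e$, where $\mathbf e$ is standard exponential. Let $r_j$ be the mean of the factor by which a jump of $L^j$ multiplies $V$. The drift of $V$ is then
\[
V_u\Big(\sum_{j\leq n}r_j-\sum_{j<n}\ell_j\psi'(\ell_j)\Big).
\]

For $j\geq2$, the factor vanishes unless $x\leq\ell_{j-1}$. In that case it is at most
\[
\exp\big(\psi(\ell_{j-1}-x)-\psi(\ell_{j-1})+\psi(x)\big).
\]
\begin{itemize}
\item If $\ell_{j-1}\leq2$, this bound equals $1$, and $r_j\leq\p(x\leq\ell_{j-1})\leq\ell_{j-1}$.
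\item If $\ell_{j-1}>2$, it is at most $e^{x/4}$, and $r_j\leq\frac43e^{h/4}\leq\frac32\leq\frac34\ell_{j-1}$.
\end{itemize}
In both cases $r_j\leq\ell_{j-1}\psi'(\ell_{j-1})$. For the remaining term,
\[
r_1\leq e^h\,\E e^{\psi(\mathbf e)}=6e^h.
\]

It follows that $V_u\exp(-6\int_1^ue^{e^{-v}}dv)$ is a nonnegative local supermartingale for $u\geq1$. Its initial value is integrable. Indeed, on $A_n(1)$ we have $\sum_j\psi(\ell_j)\leq n/2+\frac34e^{-1}L^1(1)$, and $L^1(1)$ is geometric with parameter $e^{-1}$. Thus $e^{nu}p_n(u)\leq\E V_u=O(e^{6u})$, and \eqref{sigma} gives $\sigma_n\geq n-6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{different}]
Suppose that $\sigma_n=2\nu_n$ and $\sigma_{n'}=2\nu_{n'}$ for some $3\leq n<n'$. With $\alpha=1/2$, Theorems \ref{main} and \ref{records} give
\[
\frac{C^{-n}}{(n!)^2}\leq d_{n'}-d_n=c_{n'}-c_n\leq\frac{(\log n)^{Cn}}{(n!)^{5/2}}.
\]
This is impossible for large $n$, so the equality has only finitely many solutions. For $\alpha<\alpha'$, argue in the same way with the lower bound of Theorem \ref{main} for $\alpha$ and its upper bound for $\alpha'$.
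\end{proof}

\end{document}
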